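\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\IA}{\mathrm{IA}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\ite}{\mathsf{if}}
\newcommand{\new}{\mathsf{new}\,}
\newcommand{\get}{\mathsf{get}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\letin}[3]{\mathsf{let}~#1=#2~\mathsf{in}~#3}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dfn}{\mathrm{def}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\church}[1]{\underline{#1}}
\newcommand{\beh}[1]{\llbracket #1\rrbracket}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\PSP}{\textsc{PSpace}}

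\title{The exact complexity of higher-order computation\\ with local state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of running a higher-order imperative program depends on the order of
its types. Our language is Idealized Algol with Boolean data and with neither recursion nor loops.
We first show that evaluating programs of order $r\geq 2$ is complete for $(r-1)$-fold exponential
time. The tower of exponentials is thus about twice as high as for pure programs of the same
order. We then consider fixed programs applied to Church-encoded words, a setting in which pure
programs recognize only regular languages. With local state they recognize exactly the elementary
languages: the regular ones if the input is iterated at a base type, and those in $k$-fold
exponential time if it is iterated at a type of order $k\geq 1$.

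The exponential-time upper bounds persist in the presence of loops, recursion at base type and
non-determinism. As an application we prove, with no complexity-theoretic assumption, that every
polynomial-time elimination of local state must double the order, up to an additive constant.
\end{abstract}

\section{Introduction}

Two theorems describe the computational power of the pure simply-typed $\lambda$-calculus with great
precision. The first concerns \emph{evaluation}. Statman \cite{statman} showed that this problem is
not elementary, and Schubert \cite{schubert} analyzed it at low orders. Terui \cite{terui} then proved
that computing the value of a Boolean term is $j$-\EXP-complete at order $2j+2$ and
$j$-\textsc{ExpSpace}-complete at order $2j+3$. So one exponential is gained for every \emph{two}
orders, although reduction sequences gain one at each order. The second theorem concerns
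\emph{expressiveness}. Hillebrand and Kanellakis \cite{hk} proved that a fixed term applied to
Church-encoded words can only recognize a regular language, however high its order.

Both upper bounds come from evaluating terms in a finite model. This method does not carry over to
programs that allocate memory, since a procedure may then be called in the presence of arbitrarily
many cells. The canonical language of this kind is Reynolds' \emph{Idealized Algol} \cite{reynolds},
the call-by-name $\lambda$-calculus with block-structured local variables. The equivalence problem
for its terms has been studied in depth. But to our knowledge, the imperative counterparts of the
two theorems above have not been determined. We determine both, at every order:
\[
\begin{array}{l|l|l}
 & \text{pure $\lambda$-calculus \cite{terui,hk}} & \text{with local state}\\ \hline
\text{evaluation at even order $r\geq 2$} & \text{$\frac{r-2}{2}$-\EXP} & \text{$(r-1)$-\EXP}\\
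\text{evaluation at odd order $r\geq 3$} & \text{$\frac{r-3}{2}$-\textsc{ExpSpace}} & \text{$(r-1)$-\EXP}\\ \hline
\text{words iterated at order $0$} & \text{regular} & \text{regular}\\
\text{words iterated at order $k\geq 1$} & \text{regular} & \text{$k$-\EXP}
\end{array}
\]
The first two rows are completeness results (Theorem \ref{thm:eval}). The last two are equalities
between classes of languages (Theorem \ref{thm:lang}).

The quantity that governs the right-hand column is the number of cells that can be in scope at once.
A program of order $r$ can be brought to order $1$ in such a way that this number is only
$(r-2)$-fold exponential, one exponential below the size of the resulting term. We can therefore
afford to tabulate the action of every subterm on every store. Conversely, a program of order $r$ can
allocate that many cells and use them as the tape of an alternating machine.

\emph{Related works.} The closest results are those of \cite{terui} and \cite{hk}. Nguy\~{\^e}n
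\cite{nguyen} gives a recent account of the pure case. Hierarchies of exponentials indexed by the
order are known for several other languages: for queries over finite structures with an equality
test \cite{hk}, for read-only programs with higher-order recursion \cite{goerdt,jones}, and for
recursion schemes \cite{ko}. Tsukada and Kobayashi \cite{tk} treat pure call-by-value programs, for
which the order is not the relevant parameter. Our lower bounds use no equality test, no recursion
and no call-by-value. For Idealized Algol itself, game semantics has given decision procedures and
complexity bounds for observational equivalence \cite{gm,murawski,mw}. These are organized by the
order of the \emph{interface} of a term, whereas our programs have a trivial interface and all the
difficulty lies in their redexes.

Several of our tools are classical: the elimination of redexes one order at a time, the tabulation
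of procedure calls that underlies Cook's theorem on auxiliary pushdown automata \cite{cook},
alternation \cite{cks}, and Reynolds' representation of objects by procedures sharing local
variables \cite{reynolds}. Our regularity proofs adapt the argument of \cite{hk}. The case of order
$1$, which we include for completeness, is essentially the familiar \PSP-completeness of
non-recursive Boolean programs.

\emph{Outline.} Section \ref{sec:prelim} fixes the language and the two problems. Section
\ref{sec:upper} contains the upper bounds, and Section \ref{sec:lower} the simulation of alternating
machines. These two sections can be read independently. Section \ref{sec:exact} combines them and
draws the consequences for the elimination of state.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Syntax and dynamics of Idealized Algol}

The \textbf{types} and \textbf{terms} of the language $\IA$ are:
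\begin{eqnarray*}
A,B &::=& \bool \mid \var \mid A\to B\\
M,N &::=& x \mid \lambda x^A.M \mid M\,N \mid 0 \mid 1 \mid \ite(M,N_1,N_0)
          \mid {!M} \mid M:=N \mid \new x.M
\end{eqnarray*}
The \textbf{base types} are $\bool$ and $\var$. The last six constructs, called \textbf{ground
constructs}, all have type $\bool$. In $!M$ and $M:=N$ the term $M$ has type $\var$, and all other
immediate subterms of ground constructs have type $\bool$. The block $\new x.M$ binds a variable $x$
of type $\var$, which we call a \textbf{cell}. The extended language $\IA^+$ has two more ground
constructs of type $\bool$: a non-deterministic bit $?$, and a recursive definition $\mu x.M$ in
which $x$ and $M$ have type $\bool$.

Commands are represented by Boolean terms whose result is ignored. We abbreviate:
\[
M;N = \ite(\ite(M,1,1),N,0) \qquad M\vee N=\ite(M,1,N) \qquad M\wedge N=\ite(M,N,0)
\]
In $\IA^+$, a while loop is written $\mu x.\,\ite(M,(N;x),0)$.

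A \textbf{store} on a finite set $C$ of cells is a map $s:C\to\{0,1\}$. Terms of type $\bool$ answer
the \textbf{request} $\get$, and terms of type $\var$ answer the requests $\get$, $\set_0$ and
$\set_1$. Let $M$ have base type and free variables in $C$. The judgement $s,M\Downarrow_q b,s'$ says
that $M$, on request $q$ in store $s$, can return the bit $b$ and leave the store $s'$. We omit $q$
when it is $\get$. The rules are the following, the last two being for $\IA^+$ only.
\begin{mathpar}
\inferrule{ }{s,b\Downarrow b,s}\and
\inferrule{ }{s,x\Downarrow s(x),s}\and
\inferrule{ }{s,x\Downarrow_{\set_b} b,s[x\mapsto b]}\and
\inferrule{s,M\Downarrow b,s'}{s,{!M}\Downarrow b,s'}\and
\inferrule{s,N\Downarrow b,s' \\ s',M\Downarrow_{\set_b}c,s''}{s,M:=N\Downarrow c,s''}\and
\inferrule{s,M\Downarrow b,s' \\ s',N_b\Downarrow c,s''}{s,\ite(M,N_1,N_0)\Downarrow c,s''}\and
\inferrule{s[x\mapsto 0],M\Downarrow b,s' \\ x\notin C}{s,\new x.M\Downarrow b,s'|_C}\and
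\inferrule{s,M[N/x]\,\vec N\Downarrow_q b,s'}{s,(\lambda x.M)\,N\,\vec N\Downarrow_q b,s'}\and
\inferrule{ }{s,{?}\Downarrow b,s}\and
\inferrule{s,M[\mu x.M/x]\Downarrow b,s'}{s,\mu x.M\Downarrow b,s'}
\end{mathpar}
A \textbf{program} is a closed term $M$ of type $\bool$. It \textbf{accepts} if
$\emptyset,M\Downarrow 1,\emptyset$.

A characteristic feature of Idealized Algol is that the full $\beta$-rule is sound, in all contexts
\cite{reynolds}. This follows for instance from the soundness and adequacy of its game models, see
\cite{am}, and \cite{hm} for non-determinism. We use it in the following form.

\begin{fact}
\label{fact:beta}
If two programs of $\IA^+$ are $\beta$-convertible, then one accepts iff the other does.
\end{fact}

We also need to know that a term has no access to cells that it does not mention.

\begin{lem}[Frame lemma]
\label{lem:frame}
Let the free variables of $M$ lie in the domain of $s$, and let $t$ be a store with disjoint domain.
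Then $s\cup t,M\Downarrow_q b,u$ iff $u=s'\cup t$ for some $s'$ with $s,M\Downarrow_q b,s'$.
Corresponding derivations have the same height.
\end{lem}
\begin{proof}
By induction on derivations in each direction. In the rule for $\mathsf{new}$, the bound cell is
renamed away from the domain of $t$.
\end{proof}

The \textbf{order} of a type is given by $\ord(\bool)=\ord(\var)=0$ and
$\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. The order of a variable is that of its type. The
\textbf{order of a term} is the largest order of the type of one of its subterms. The \textbf{size}
$|M|$ is the number of nodes in the syntax tree of $M$. The \textbf{block depth} $\nu(M)$ is the
largest number of occurrences of $\mathsf{new}$ on a branch of this tree.

\subsection{Complexity classes and decision problems}

We set $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-\EXP{} consists of the languages
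decidable in time $\exp_k(p(n))$ for some polynomial $p$. A language is \textbf{elementary} if it
belongs to one of these classes. Completeness refers to polynomial-time many-one reductions.

The \textbf{evaluation problem at order $r$} asks whether a given program of order at most $r$
accepts.

For a type $A$, let $\Str[A]=(A\to A)\to(A\to A)\to A\to A$. A word $u=a_1\dots a_n$ over $\{0,1\}$ is
encoded by the term
\[
\church{u}=\lambda f_0\,f_1\,v.\;f_{a_1}(\dots(f_{a_n}\,v)\dots)\;:\;\Str[A].
\]
A \textbf{$k$-recognizer} is a closed term $P:\Str[A]\to\bool$ with $\ord(A)=k$. The order of its
subterms is not restricted. Its \textbf{language} is the set of words $u$ such that $P\,\church{u}$
accepts.

\section{Programs of bounded order and their complexity analysis}
\label{sec:upper}

Our algorithm has two phases. The first performs $\beta$-reductions until the order is $1$, and the
second tabulates the behaviour of the resulting program. Unless otherwise stated, terms in this
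section belong to $\IA^+$.

\subsection{Lowering the order}

It is well known that the order can be lowered by one at an exponential cost in size. What matters
here is that the block depth does not suffer the same increase.

\begin{defi}
Let $r\geq 1$. A term is \textbf{$r$-ready} if it has order at most $r+1$, while its type and its free
variables have order at most $r$.
\end{defi}

\begin{lem}[Order reduction lemma]
\label{lem:reduce}
Every $r$-ready term $M$ is $\beta$-convertible to a term $\red(M)$ of order at most $r$, such that
$|\red(M)|\leq 2^{|M|}$ and $\nu(\red(M))\leq|M|$.
\end{lem}
\begin{proof}
By induction on $|M|$. Write $M=H\,N_1\dots N_p$, where $H$ is not an application.
\begin{itemize}
\item Suppose that the type of $H$ has order $r+1$. Then $H$ is neither a variable nor a ground
construct, so $H=\lambda x.L$, with $x$ chosen fresh for the $N_i$. Moreover $p\geq 1$, because the
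type of $M$ has order at most $r$. The variable $x$ has order at most $r$, so both $N_1$ and
$M'=L\,N_2\dots N_p$ are $r$-ready. We set
\[
\red(M)=\red(M')[\red(N_1)/x].
\]
This term is convertible to $M'[N_1/x]$, which is a reduct of $M$. It has order at most $r$, since
substitution creates no new types of subterms. As $|M'|+|N_1|<|M|$, we get:
\begin{eqnarray*}
|\red(M)| &\leq& |\red(M')|\cdot|\red(N_1)| \;\leq\; 2^{|M|}\\
\nu(\red(M)) &\leq& \nu(\red(M'))+\nu(\red(N_1)) \;\leq\; |M|
\end{eqnarray*}
\item Otherwise the type of $H$ has order at most $r$, and so do the types of all the applications
$H\,N_1\dots N_i$. The $N_i$ and the immediate subterms of $H$ are then $r$-ready. Call them
$M_1,\dots,M_m$, and obtain $\red(M)$ by replacing each $M_i$ with $\red(M_i)$. Let $j\geq 1$ be the
number of nodes of $M$ outside the $M_i$. Then $|\red(M)|\leq j+\sum_i 2^{|M_i|}\leq 2^{|M|}$ and
$\nu(\red(M))\leq j+\sum_i|M_i|=|M|$.\qedhere
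\end{itemize}
\end{proof}

Every type annotation in $\red(M)$ already occurs in $M$. So the recursion above runs in time
$2^{O(|M|)}$, up to a factor polynomial in the length of the annotations.

\subsection{Programs of order one}

We do not continue down to order $0$. Doing so would move the arguments of base type inside the
blocks in which they are used, and the block depth could become exponential. We treat these arguments
as subroutines instead.

Write $\letin{x}{N}{L}$ for $(\lambda x.L)\,N$ when $N$ and $L$ have base types. A term is
\textbf{flat} if it is built from variables of base type by $\mathsf{let}$ and the ground constructs.

\begin{lem}
\label{lem:flat}
From a program $M$ of order at most $1$, one can compute in polynomial time a $\beta$-convertible flat
program with the same size and the same block depth.
\end{lem}
\begin{proof}
All variables of $M$ have base type. So a subterm of base type is a variable, a ground construct, or
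an application $(\lambda x.L)\,N_1\dots N_p$ in which the $N_i$ have base type. In the last case,
replace it with $\letin{x}{N_1}{(L\,N_2\dots N_p)}$, taking $x$ fresh for the $N_i$. In all cases,
continue with the components.
\end{proof}

Fix a flat program $M$ whose bound variables are distinct, and let $\pi$ range over the occurrences of
its subterms of base type. We write $C_\pi$ for the set of cells whose block encloses $\pi$. Each
variable $x$ that is not a cell has a \textbf{definition} $\dfn(x)$. This is the occurrence $N$ if $x$
is bound by $\letin{x}{N}{L}$, and the occurrence $\mu x.L$ itself if $x$ is bound by $\mu x.L$.

If $x$ is in scope at $\pi$, then the variables in scope at $\dfn(x)$ form a proper subset of those in
scope at $\pi$. In particular $C_{\dfn(x)}\subseteq C_\pi$. By induction on the number of variables in
scope, we may therefore define a term $\pi^*$: it is the subterm at $\pi$, with each free variable $x$
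other than a cell replaced by $\dfn(x)^*$. The free variables of $\pi^*$ lie in $C_\pi$. The terms
$\pi^*$ serve only in the proof of correctness, and are never computed.

\begin{defi}
A \textbf{summary} is a tuple $(\pi,q,s,b,s')$, where $q$ is a request for the type of $\pi$, $b$ is a
bit, and $s,s'$ are stores on $C_\pi$. The \textbf{derivable} summaries are generated by the following
clauses.
\begin{itemize}
\item \textsc{Ground.} If $\pi$ is a cell or a ground construct other than $\mu$, we take all instances
of its evaluation rules, with occurrences in place of terms.
\item \textsc{Body.} If $\pi$ is a $\mathsf{let}$ or a $\mu$ with body $\pi'$, then
$(\pi',q,s,b,s')$ yields $(\pi,q,s,b,s')$.
\item \textsc{Call.} If $\pi$ is an occurrence of a variable $x$ that is not a cell, then
$(\dfn(x),q,s,b,s')$ yields $(\pi,q,s\cup t,b,s'\cup t)$, for each store $t$ on
$C_\pi\setminus C_{\dfn(x)}$.
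\end{itemize}
\end{defi}

\begin{lem}[Summary lemma]
\label{lem:summary}
A summary $(\pi,q,s,b,s')$ is derivable iff $s,\pi^*\Downarrow_q b,s'$.
\end{lem}
\begin{proof}
We make one observation for each clause. For \textsc{Ground}, the term $\pi^*$ is the same cell as
$\pi$, or the same construct applied to the terms $\pi_i^*$, where the $\pi_i$ are the immediate
subterms of $\pi$. For \textsc{Body}, exactly one evaluation rule applies to $\pi^*$, and the term in
its premise is $\pi'^*$. For \textsc{Call}, we have $\pi^*=\dfn(x)^*$.

With Lemma \ref{lem:frame} in the third case, these observations show that every clause is sound. This
gives the direction from left to right.

For the converse we use lexicographic induction on the height of the derivation of
$s,\pi^*\Downarrow_q b,s'$ and the number of variables in scope at $\pi$. In the first two cases, we
apply the induction hypothesis to the premises of the last rule. In the third, Lemma \ref{lem:frame}
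gives a derivation of the same height on the cells $C_{\dfn(x)}$, and fewer variables are in scope at
$\dfn(x)$.
\end{proof}

\begin{prop}
\label{prop:orderone}
Whether a program $M$ of order at most $1$ accepts is decidable in time polynomial in $|M|$ and
$2^{\nu(M)}$. For programs of $\IA$, it is also decidable in space polynomial in $|M|$.
\end{prop}
\begin{proof}
By Fact \ref{fact:beta} and Lemma \ref{lem:flat} we may assume that $M$ is flat. By Lemma
\ref{lem:summary}, it accepts iff $(\pi_0,\get,\emptyset,1,\emptyset)$ is derivable, where $\pi_0$ is
the root. An instance of a clause is determined by an occurrence, at most three stores, and a bounded
amount of further data. Hence there are $O(|M|\cdot 8^{\nu(M)})$ instances, and saturation computes
all derivable summaries within the stated time.

For a program of $\IA$, the clauses can be read as a deterministic recursive procedure that computes
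$(b,s')$ from $(\pi,q,s)$. List the occurrences in postfix order, with the definition of each
$\mathsf{let}$ before its body. In the absence of $\mu$, every recursive call goes to an earlier
occurrence. So the depth of recursion is at most $|M|$, and each call stores $O(|M|)$ bits.
\end{proof}

\subsection{Upper bounds}

\begin{thm}[Upper bound]
\label{thm:upper}
For $r\geq 2$, the evaluation problem for $\IA^+$ at order $r$ is in $(r-1)$-\EXP.
\end{thm}
\begin{proof}
Take a program of order at most $r$ whose encoding has length $n$. A program of order at most $j+1$ is
$j$-ready. So $r-2$ applications of Lemma \ref{lem:reduce} yield a program of order at most $2$ and
size at most $m=\exp_{r-2}(n)$. One more application yields a program of order at most $1$, with size
at most $2^m$ and block depth at most $m$. By Fact \ref{fact:beta} it accepts iff the original program
does, and Proposition \ref{prop:orderone} decides this in time $2^{O(m)}$. The reductions themselves
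are computed within the same bound.
\end{proof}

\subsection{On recognizers}

If $P$ is a $k$-recognizer, the program $P\,\church{u}$ has order at least $k+3$. A direct use of
Theorem \ref{thm:upper} would therefore lose at least two exponentials. We recover them by exploiting
the fact that $P$ is fixed.

Let $w$ be a variable of type $\Str[A]$. We call the $\beta$-normal form of $P\,w$ the \textbf{core} of
$P$. It exists by normalization of the simply-typed $\lambda$-calculus, with the ground constructs
viewed as constants.

\begin{lem}
\label{lem:core}
In the core of a $k$-recognizer, every variable other than $w$ has order at most $k$. Every occurrence
of $w$ is the head of a subterm $w\,F_0\,F_1$. Apart from these occurrences of $w$ and $w\,F_0$, every
subterm has a type of order at most $k+1$.
\end{lem}
\begin{proof}
We prove this by induction for every normal term whose type has order at most $k+1$ and whose free
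variables other than $w$ have order at most $k$. Such a term has the form
$\lambda\vec y.\,H\,N_1\dots N_p$, where the variables $\vec y$ have order at most $k$.

If $H$ is a ground construct then $p=0$. Its immediate subterms have base type, as does any variable
that it binds, so the induction hypothesis applies. If $H$ is a variable other than $w$, the $N_i$ have
types of order less than $k$, and it applies again. Finally suppose that $H=w$. The types of $w$ and of
$w\,N_1$ have order $k+2$, so $p\geq 2$. The terms $N_1$, $N_2$ and $w\,N_1\,N_2$ have type $A\to A$,
of order $k+1$. Any further arguments and applications have types of order at most $k$. So the
induction hypothesis applies to all the $N_i$.
\end{proof}

\begin{prop}[Specialization]
\label{prop:special}
Let $P$ be a $k$-recognizer. From a word $u$, one can compute in polynomial time a program of order at
most $k+1$ that is $\beta$-convertible to $P\,\church{u}$. If $P$ belongs to $\IA$, so does this
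program.
\end{prop}
\begin{proof}
Let $u=a_1\dots a_n$. In the core of $P$, working from the inside out, replace each subterm
$w\,F_0\,F_1$ with $\lambda v^A.\,F_{a_1}(\dots(F_{a_n}\,v)\dots)$, where $v$ is fresh. By Lemma
\ref{lem:core} the result is closed and has order at most $k+1$. It is a reduct of the core with
$\church{u}$ substituted for $w$. Each level of nesting of these subterms multiplies the size by
$O(n+1)$, and the number of levels depends only on $P$.
\end{proof}

\section{Local state and alternating machines}
\label{sec:lower}

We now fix $k\geq 1$, and show that every language in $k$-\EXP{} has a $k$-recognizer in $\IA$. The
construction is organized around one type of order $1$:
\[
K=\var\to\bool\to\bool\to\bool.
\]
Iterating one function on $K$ will allocate the memory of a machine. Iterating another will explore its
computation tree. We set $K_0=K$ and $K_{j+1}=K_j\to K_j$. The input will be iterated at the type
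$A=K_{k-1}$, which has order $k$.

\subsection{Large iterators}

We write $F^m(X)$ for the $m$-fold application of $F$ to $X$. The numeral $\church{m}_B$ is
$\lambda f^{B\to B}\,v^B.\,f^m(v)$.

\begin{lem}
\label{lem:iter}
For each $d\geq 1$ there is a term $I:(K\to K)\to K\to K$, with only free variable $w:\Str[A]$, such
that for every word $u$ of length $n$:
\[
I[\church{u}/w]=_\beta\church{N}_K,\qquad\text{where } N=\exp_{k-1}((n+2)^d).
\]
\end{lem}
\begin{proof}
Let $J=\lambda f\,v.\,f\,(f\,(w\,f\,f\,v))$. After substitution of $\church{u}$ for $w$, the term $J$ is
convertible to the numeral for $n+2$ at type $A$. Hence $\lambda f.\,J^d(f)$ is convertible to the
numeral for $(n+2)^d$. For $m\geq 1$ we have the usual equation
$\church{m}_{B\to B}\;\church{2}_B=_\beta\church{2^m}_B$. So we may take
\[
I=(\lambda f.\,J^d(f))\;\church{2}_{K_{k-2}}\dots\church{2}_{K_0},
\]
which has $k-1$ arguments.
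\end{proof}

For a term $T:\bool$ and a variable $x:\bool$, we define $T^{[0]}=x$ and $T^{[j+1]}=T[T^{[j]}/x]$. Let
\[
\mathsf{double}=\lambda g^K.\,\lambda z\,x\,y.\;g\,z\,(g\,z\,x\,y)\,y\;:\;K\to K.
\]

\begin{lem}
\label{lem:double}
If $z$ and $y$ are not free in $T$, then
$\mathsf{double}^N(\lambda z\,x\,y.\,T)=_\beta\lambda z\,x\,y.\,T^{[2^N]}$.
\end{lem}
\begin{proof}
By induction on $N$, using that $T^{[j]}[T^{[j]}/x]=T^{[2j]}$.
\end{proof}

\subsection{Shift registers}

A term can name only boundedly many cells. To give it access to more, we arrange them in a register
whose interface has three components: the first cell, a command that shifts the contents to the right,
and a command that shifts them to the left. A term of type $K$ is a client of this interface. Define:
\begin{eqnarray*}
\mathsf{start} &=& \lambda g^K.\;\new c.\;g\;c\;0\;(c:=0)\\
\mathsf{grow} &=& \lambda g^K.\,\lambda h\,r\,l.\;\new c.\;g\;c\;(r;\,h:={!c})\;(c:={!h};\,l)
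\end{eqnarray*}
The first term supplies a register of length one. The second takes a client, and returns a client that
prefixes one fresh cell to the register it is given.

\begin{lem}[Register lemma]
\label{lem:register}
For each $N\geq 0$ there are terms $R_N,L_N:\bool$, with free variables among the cells
$c_0,\dots,c_N$, such that for every $G:K$ in which these cells are not free:
\[
\mathsf{start}\,(\mathsf{grow}^N(G))\;=_\beta\;\new c_0\dots\new c_N.\;G\;c_N\;R_N\;L_N.
\]
Suppose that $c_N,\dots,c_0$ hold the bits $b_0,\dots,b_N$, in this order. Then $R_N$ terminates and
leaves $b_0,b_0,b_1,\dots,b_{N-1}$ in them, while $L_N$ terminates and leaves $b_1,\dots,b_N,0$.
\end{lem}
\begin{proof}
Set $R_0=0$ and $L_0=(c_0:=0)$, and then:
\[
R_{j+1}=(R_j;\,c_j:={!c_{j+1}})\qquad\qquad L_{j+1}=(c_{j+1}:={!c_j};\,L_j).
\]
We have $\mathsf{start}\,G=_\beta\new c_0.\,G\,c_0\,R_0\,L_0$ and
$\mathsf{grow}\,G\,c_j\,R_j\,L_j=_\beta\new c_{j+1}.\,G\,c_{j+1}\,R_{j+1}\,L_{j+1}$. The conversion
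follows by induction.

The command $R_N$ copies $c_{j+1}$ to $c_j$ for $j=0,\dots,N-1$, in this order. The command $L_N$ copies
$c_j$ to $c_{j+1}$ for $j=N-1,\dots,0$, and then clears $c_0$. In both cases no cell is read after it
has been overwritten, which gives the stated contents.
\end{proof}

Given an interface $(h,r,l)$, we write $\mathsf{push}_b=(r;\,h:=b)$ and $\mathsf{pop}=l$. The top bit
is read by $!h$.

\subsection{Simulation of alternating machines}

It is convenient to present alternating machines with two stacks. A \textbf{configuration} consists of
a state from a finite set $Q$ and two infinite sequences of bits. Depending on the state and the two
top bits, the machine accepts, rejects, or branches on two \textbf{moves}, either existentially or
universally. A move changes the state, and pushes a bit on one stack or pops one stack. On input
$a_1\dots a_n$, the initial stacks are $1a_1\dots 1a_n0^\omega$ and $0^\omega$. The machine
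\textbf{works in space $S(n)$} if all its computation branches are finite and, in every reachable
configuration, both stacks are zero after their first $S(n)$ bits.

Chandra, Kozen and Stockmeyer \cite{cks} proved that, for $S(n)\geq\log n$, alternating Turing machines
with space $S(n)$ accept exactly the languages decidable in deterministic time $2^{O(S(n))}$. For the
space bounds considered here, a step counter makes all branches finite at a linear cost in space. Two
stacks can hold the two halves of the tape, in a fixed-length code in which the blank is a block of
zeros. Consequently, every language in $k$-\EXP{} is accepted by a machine as above working in space
\[
S(n)=\exp_{k-1}((n+2)^c)
\]
for some $c\geq 2$. We fix such a machine.

Choose $d$ such that $(n+2)^d\geq 2(n+2)^c+|Q|$ for all $n$. Let $I$ and $N$ be given by Lemma
\ref{lem:iter} for this $d$. Since $2^{2y+|Q|}\geq 2\cdot 2^y+|Q|$ for $y\geq 1$, we get
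$N\geq 2S(n)+|Q|$. No configuration is repeated on a branch, for otherwise there would be an infinite
branch. Hence the number of configurations on a branch is at most
\begin{equation}
\label{eq:depth}
|Q|\cdot 4^{S(n)}\;\leq\;2^N.
\end{equation}

We code states in cells $e_1,\dots,e_p$, with the initial state coded by zeros. The stacks are held in
two registers, with interfaces $(h,r,l)$ and $(h',r',l')$.

Consider a move $m$ taken from a given state and given top bits. Let $\mathsf{do}_m$ be the command that
writes the new state and performs the stack operation of $m$. Let $\mathsf{undo}_m$ be the command that
writes the old state and reverses this operation. A push is reversed by a pop, and a pop is reversed by
pushing the old top bit. For a variable $x:\bool$, we set:
\[
\mathsf{try}_m=\mathsf{do}_m;\;\ite\big(x,\,(\mathsf{undo}_m;1),\,(\mathsf{undo}_m;0)\big).
\]
Let $T$ be a tree of conditionals that reads $e_1,\dots,e_p,h,h'$. Its leaves follow the transition
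table. They are $1$ for acceptance, $0$ for rejection and for unused state codes,
$\mathsf{try}_m\vee\mathsf{try}_{m'}$ for an existential branching on $m$ and $m'$, and
$\mathsf{try}_m\wedge\mathsf{try}_{m'}$ for a universal one. The term $T$ depends only on the machine.

Now fix an input $u$ of length $n$. Let $\sigma$ be the substitution that replaces $(h,r,l)$ and
$(h',r',l')$ with the interfaces of two disjoint registers of $N+1$ cells, as given by Lemma
\ref{lem:register}. The store $s_\gamma$ that \textbf{represents} a configuration $\gamma$ has the code
of its state in $e_1,\dots,e_p$, and the first $N+1$ bits of its stacks in the registers.

\begin{lem}
\label{lem:step}
Let $\gamma$ be reachable on input $u$, and suppose that every branch from $\gamma$ has at most $j$
configurations. Then
\[
s_\gamma,\;(T^{[j]}[0/x])\sigma\;\Downarrow\;b,\;s_\gamma,
\]
where $b=1$ if the machine accepts from $\gamma$, and $b=0$ otherwise.
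\end{lem}
\begin{proof}
By induction on $j\geq 1$. The conditionals of $T$ leave the store unchanged and select the leaf for
$\gamma$. If $\gamma$ is halting, this leaf is the required bit.

Otherwise, let $m$ be one of the two moves and $\gamma'$ its result. Both $\gamma$ and $\gamma'$ are
reachable, so their stacks are zero after the first $S(n)\leq N$ bits. In particular, the zero that a pop
shifts into a register is the correct next bit of the stack. By Lemma \ref{lem:register},
$\mathsf{do}_m\sigma$ therefore takes $s_\gamma$ to $s_{\gamma'}$, and $\mathsf{undo}_m\sigma$ takes
$s_{\gamma'}$ back to $s_\gamma$.

Between these two commands we evaluate $(T^{[j-1]}[0/x])\sigma$ in the store $s_{\gamma'}$. By the
induction hypothesis, this returns the outcome for $\gamma'$ and restores $s_{\gamma'}$. So each operand
of the leaf returns the outcome for one successor of $\gamma$, and restores $s_\gamma$. The connective
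at the leaf then gives the outcome for $\gamma$.
\end{proof}

\begin{prop}[Simulation]
\label{prop:simul}
For $k\geq 1$, every language in $k$-\EXP{} is the language of a $k$-recognizer of $\IA$.
\end{prop}
\begin{proof}
It remains to load the input, which can only be iterated at type $A$. Write
$A=B_1\to\dots\to B_t\to\bool$. Choose terms $D_i:B_i$, each of the form $\lambda\vec y.\,0$ or
$\lambda\vec y.\,h$. For $X:\bool$ and $V:A$, let
\[
{\uparrow}X=\lambda y_1\dots y_t.\,X\qquad\qquad{\downarrow}V=V\,D_1\dots D_t,
\]
where the $y_i$ are fresh. Then ${\downarrow}{\uparrow}X=_\beta X$. Using the first register, we set:
\[
F_a=\lambda v^A.\,{\uparrow}\big(({\downarrow}v;\,\mathsf{push}_a);\,\mathsf{push}_1\big)
\qquad\qquad
\mathsf{load}={\downarrow}\big(w\,F_0\,F_1\,({\uparrow}0)\big).
\]
For $u=a_1\dots a_n$, the term $\mathsf{load}[\church{u}/w]$ is convertible to the command $E_u$ that
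pushes $a_n,1,\dots,a_1,1$ in this order. Our recognizer is:
\begin{eqnarray*}
P &=& \lambda w.\;\new e_1\dots\new e_p.\\
&&\quad\mathsf{start}\,\big(I\;\mathsf{grow}\;(\lambda h\,r\,l.\\
&&\qquad\mathsf{start}\,\big(I\;\mathsf{grow}\;(\lambda h'\,r'\,l'.\\
&&\qquad\quad\mathsf{load};\;I\;\mathsf{double}\;(\lambda z\,x\,y.\,T)\;h\;0\;0)\big))\big).
\end{eqnarray*}
By Lemmas \ref{lem:iter}, \ref{lem:double} and \ref{lem:register}, the program $P\,\church{u}$ is
convertible to
\[
\new\vec e.\;\new\vec c.\;\new\vec c\,'.\;\big(E_u;\;T^{[2^N]}[0/x]\big)\sigma.
\]
All cells start at $0$, and $2n\leq N$. So after $E_u\sigma$ the store represents the initial
configuration. Evaluation in $\IA$ is deterministic. By (\ref{eq:depth}) and Lemma \ref{lem:step}, the
program therefore accepts iff the machine accepts $u$. We conclude by Fact \ref{fact:beta}.
\end{proof}

\section{Exact bounds}
\label{sec:exact}

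\subsection{The evaluation problem}

\begin{thm}
\label{thm:eval}
For every $r\geq 2$, the evaluation problem at order $r$ is $(r-1)$-\EXP-complete, both for $\IA$ and
for $\IA^+$. At order $1$, the problem for $\IA$ is \PSP-complete.
\end{thm}
\begin{proof}
\emph{Upper bounds.} These are Theorem \ref{thm:upper} and Proposition \ref{prop:orderone}.

\emph{Lower bounds.} Let $r\geq 2$. By Proposition \ref{prop:simul}, a language in $(r-1)$-\EXP{} has an
$(r-1)$-recognizer in $\IA$. Proposition \ref{prop:special} and Fact \ref{fact:beta} reduce this
language in polynomial time to evaluation at order $r$.

For $r=1$, take a quantified Boolean formula $Q_1x_1\dots Q_nx_n.\,\varphi$. Let $M_n$ evaluate
$\varphi$ by conditionals, reading its variables from cells $x_1,\dots,x_n$. For $1\leq i\leq n$, let
\[
M_{i-1}=(x_i:=0;\,y_i)\diamond_i(x_i:=1;\,y_i),
\]
where $\diamond_i$ is $\vee$ if $Q_i=\exists$, and $\wedge$ otherwise. Consider the following program,
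of order $1$:
\[
\new x_1\dots\new x_n.\;\letin{y_n}{M_n}{\dots\;\letin{y_0}{M_0}{y_0}}.
\]
By downward induction on $i$, a call to $y_i$ preserves $x_1,\dots,x_i$, and returns the value of
$Q_{i+1}x_{i+1}\dots Q_nx_n.\,\varphi$ for their current contents. So the program accepts iff the
formula is true.
\end{proof}

\subsection{Languages of recognizers}

The only case not yet covered is that of words iterated at a base type. For a finite set $C$ of cells,
let $\mathcal{B}_C$ be the finite set whose elements are the sets of tuples $(q,s,b,s')$, with $s$ and
$s'$ stores on $C$. The \textbf{behaviour} of a term $M$ of base type with free variables in $C$ is
\[
\beh{M}_C=\{(q,s,b,s')\mid s,M\Downarrow_q b,s'\}\in\mathcal{B}_C.
\]
The evaluation rules express the behaviour of a conditional, a read or an assignment as a function of
the behaviours of its components. Likewise, they express $\beh{\new x.M}_C$ as a function of
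$\beh{M}_{C\cup\{x\}}$. If $x\notin C$ and the free variables of $M$ lie in $C$, then Lemma
\ref{lem:frame} expresses $\beh{M}_{C\cup\{x\}}$ as a function of $\beh{M}_C$. We call this last
function \textbf{framing}.

Given maps $f_0,f_1$ from a set to itself and a word $u=a_1\dots a_n$, we write
$f_u=f_{a_1}\circ\dots\circ f_{a_n}$.

\begin{lem}
\label{lem:regular}
The language of a $0$-recognizer of $\IA$ is regular.
\end{lem}
\begin{proof}
By Lemma \ref{lem:core}, all variables of the core other than $w$ have base type. So a subterm of base
type is a variable, a ground construct, or an application $(w\,F_0\,F_1)\,Z$. Each argument $F_i$ has
the form $\lambda v.M$ or $w\,G_0\,G_1$.

Write $u\equiv u'$ if $f_u=f_{u'}$ for all maps $f_0,f_1:\mathcal{B}_C\to\mathcal{B}_C$ and all sets $C$
of cells of the core. This relation is a congruence of finite index on words.

Consider a subterm $M$ of the core, of base type or of type $A\to A$. Let $C$ be the set of cells in
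scope, and let $\rho$ assign an element of $\mathcal{B}_C$ to each $\lambda$-bound variable in scope. We
define $\val_u(M,\rho)$, which is an element of $\mathcal{B}_C$ in the first case and a map
$\mathcal{B}_C\to\mathcal{B}_C$ in the second.
\begin{itemize}
\item A $\lambda$-bound variable $v$ has value $\rho(v)$. The value of a cell or of a constant is its
behaviour.
\item The other ground constructs act on values by the functions described above. On entering a block,
framing is applied to $\rho$.
\item The value of $\lambda v.M$ is the map $\delta\mapsto\val_u(M,\rho[v\mapsto\delta])$.
\item The value of $w\,F_0\,F_1$ is $f_u$, where $f_i=\val_u(F_i,\rho)$. The value of
$(w\,F_0\,F_1)\,Z$ is $f_u(\val_u(Z,\rho))$.
\end{itemize}
By construction, these values depend only on the class of $u$ modulo $\equiv$.

Let $\theta$ substitute $\church{u}$ for $w$, and substitute for each $\lambda$-bound $v$ in scope a term
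with free variables in $C$ and behaviour $\rho(v)$. Then, for subterms $M$ of base type, subterms $F$ of
type $A\to A$, and all terms $Z:A$ with free variables in $C$:
\[
\beh{M\theta}_C=\val_u(M,\rho)\qquad\qquad\beh{(F\theta)\,Z}_C=\val_u(F,\rho)(\beh{Z}_C).
\]
This is a simultaneous induction on $M$ and $F$. Ground constructs are handled by the remarks before the
lemma, and abstractions by the evaluation rule for redexes. For $F=w\,F_0\,F_1$, three uses of that rule
turn $(F\theta)\,Z$ into $(F_{a_1}\theta)(\dots((F_{a_n}\theta)\,Z)\dots)$, and we apply the induction
hypothesis $n$ times.

Take for $M$ the whole core. By Fact \ref{fact:beta}, the language is a union of classes of $\equiv$, so
it is regular.
\end{proof}

\begin{thm}
\label{thm:lang}
The languages of the $k$-recognizers of $\IA$ are exactly the regular languages if $k=0$, and exactly the
languages in $k$-\EXP{} if $k\geq 1$. For $k\geq 1$ the same holds for $\IA^+$. In particular, a language
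has a recognizer in $\IA$ iff it is elementary.
\end{thm}
\begin{proof}
Let $k\geq 1$. By Proposition \ref{prop:special}, the language of a $k$-recognizer reduces in polynomial
time to evaluation at order $k+1$. By Theorem \ref{thm:upper}, it is therefore in $k$-\EXP. The converse
is Proposition \ref{prop:simul}.

For $k=0$, one inclusion is Lemma \ref{lem:regular}. For the other, code the states of a deterministic
finite automaton in cells $\vec e$, with zeros for the initial state. Let $\Delta_a$ be the command that
performs a transition on the letter $a$, and let $\Phi$ test whether the state is final. With $A=\bool$,
the language of the automaton is recognized by
\[
\lambda w.\,\new\vec e.\;w\,(\lambda v.\,\Delta_0;v)\,(\lambda v.\,\Delta_1;v)\,\Phi.\qedhere
\]
\end{proof}

The gap with the pure calculus is caused by allocation inside procedures, and assignment alone does not
produce it. Indeed, the proof of Hillebrand and Kanellakis extends to a fixed global store.

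\begin{prop}
Let $P=\lambda w.\,\new x_1\dots\new x_p.\,M$ be a $k$-recognizer of $\IA$ such that $M$ contains no
block. Then the language of $P$ is regular, whatever the value of $k$.
\end{prop}
\begin{proof}
Let $C=\{x_1,\dots,x_p\}$. Interpret both base types by $\mathcal{B}_C$, and arrow types by full function
spaces. Interpret the cells and the constants by their behaviours, and conditionals, reads and assignments
by their action on behaviours. This finite interpretation is invariant under $\beta$-conversion.

The normal form of $M[\church{u}/w]$ is built from cells and ground constructs only. So its interpretation
is its behaviour, and by Fact \ref{fact:beta} this determines whether $P\,\church{u}$ accepts. Acceptance
thus depends only on the interpretation of $\church{u}$, which is the map $(f_0,f_1)\mapsto f_u$. Equality
of these maps is a congruence of finite index on words.
\end{proof}

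\subsection{The cost of eliminating local state}

Call a program of $\IA$ \textbf{pure} if it is built from variables, abstractions, applications, the
constants $0$ and $1$, and conditionals, without using the type $\var$. Any program is equivalent to a pure
one, since it can be replaced by its value. But an \emph{efficient} translation to pure programs has to pay
for the removal of state by an increase in order, and we can now measure this increase.

\begin{cor}
Let $r\geq 2$. Consider polynomial-time translations that map programs of $\IA$ of order at most $r$ to pure
programs with the same result. There is such a translation whose outputs have order at most $2r$. There is
none whose outputs have order at most $2r-3$.
\end{cor}
\begin{proof}
We use the following form of Terui's theorem \cite{terui}. Consider closed simply-typed $\lambda$-terms over
one base type $o$, of type $o\to o\to o$ and of order at most $2j+2$. Deciding whether such a term normalizes
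to $\lambda x\,y.\,x$ is $j$-\EXP-complete.

Take $j=r-1$. By Theorem \ref{thm:upper}, evaluation at order $r$ reduces in polynomial time to Terui's problem
at order $2r$. Reading $o$ as $\bool$, and applying the resulting term to $1$ and $0$, gives the required
translation.

Conversely, a pure program becomes an instance of Terui's problem under the Church encoding of Booleans. This
encoding replaces $\bool$ with $o\to o\to o$, the constants with the projections, and $\ite(M,N_1,N_0)$ with
$\lambda x\,y.\,M\,(N_1\,x\,y)\,(N_0\,x\,y)$. It raises the order by at most one. So pure programs of order at
most $2r-3$ can be evaluated in $(r-2)$-\EXP. By Theorem \ref{thm:eval}, a translation into such programs would
place $(r-1)$-\EXP{} inside $(r-2)$-\EXP. This contradicts the time hierarchy theorem.
\end{proof}

It may seem that Theorem \ref{thm:eval} conflicts with the result of Murawski and Walukiewicz \cite{mw} that
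observational equivalence in third-order Idealized Algol with iteration is decidable in exponential time. After
all, a program of $\IA$ accepts iff it is equivalent to the constant $1$. However, their bound is for terms in
$\beta$-normal form. Our result shows that this hypothesis cannot be weakened to the requirement that all subterms
have order at most three. Under that requirement, equivalence is $2$-\EXP-hard even for closed terms of base type
without loops.

\end{document}
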